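\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Descent groups and Moufang sets of outer $F_4$-type]{Descent Groups of Moufang Octagons and Moufang Sets of Outer $F_4$-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Medts, Segev and Weiss proved that Galois involutions of Moufang octagons and polarities of Moufang quadrangles of type $F_4$ produce the same Moufang sets, those of outer $F_4$-type. We treat arbitrary descent groups, which need be neither finite nor Galois. Every Moufang set that descends from a Moufang octagon, or from a building of type $F_4$ under a group that does not preserve types, is classical, of Suzuki type or of outer $F_4$-type. We also show that a Moufang set of outer $F_4$-type is determined by its Tits endomorphism and its quadratic form, and we classify up to conjugacy all descent groups of octagons that give rise to these Moufang sets.
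\end{abstract}
\maketitle

\section{Introduction}

Galois descent recovers the building of an isotropic simple algebraic group from the action of a Galois group on the building of a split group. M\"uhlherr, Petersson and Weiss \cite{MPW} made this construction independent of algebraic groups. They attach a \emph{fixed point building} to every group of automorphisms that satisfies a thickness condition. Such \emph{descent groups} need not be finite, and they need not act faithfully on the underlying field; see \cite{NPVV} for linear examples. When the ambient building is Moufang and the fixed point building has rank~$1$, the result is a Moufang set in the sense of \cite[4.4]{twin}. Moufang sets have not been classified, so it is natural to ask which of them descend from a given building.

M\"uhlherr and Van Maldeghem \cite{MVM} found Moufang sets with root groups of nilpotency class~$3$ by studying polarities of Moufang quadrangles of type $F_4$. They conjectured that the same Moufang sets arise from Galois involutions of Moufang octagons. This is the main result of De Medts, Segev and Weiss \cite[4.1--4.3]{DSW}, who obtain both constructions from a group of order~$4$ acting on a building of type $F_4$ and say that these Moufang sets are \emph{of outer $F_4$-type}. They also show \cite[19.1]{DSW} that such a Moufang set determines a field $K$, a Tits endomorphism $\theta$ and the similarity class of a quadratic form $q$. Earlier, Struyve \cite{Str} had reconstructed the quadrangle and the polarity from the Moufang set.

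Our first goal is to remove the assumptions on the group. In \ref{A}, we consider an arbitrary descent group of a building of type $F_4$ that is not type-preserving. This covers every descent group of every Moufang octagon. Apart from classical Moufang sets and those of Suzuki type, the only Moufang sets that occur are those of outer $F_4$-type.

Our second goal is to turn the coincidence of two classes in \cite{DSW} into a classification. In \ref{B}, we show that $(K,\theta,q)$ is a \emph{complete} invariant and say which triples occur. In particular, a polarity of a quadrangle of type $F_4$ is determined up to conjugacy by its Tits endomorphism. In \ref{C}, we fix an octagon and an arbitrary group of automorphisms of its field, and put the conjugacy classes of descent groups of outer $F_4$-type into bijection with the forms $q$ that split over this field.

The proof of \ref{A} is geometric and occupies \S\ref{s4}--\S\ref{s5}. The other results rest on the polarity algebras of \cite{DSW}. In \S\ref{s7}, we describe such an algebra by a pair of scalars and find four elementary ways of changing this pair. The main point is that these four changes account for every similarity between the associated quadratic forms.

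\begin{convention}
Numbered references to \cite{DSW} are to its arXiv version. Automorphisms of buildings act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. If $\Gamma$ is a group of automorphisms of a building, then $\Gamma^\circ$ is its type-preserving subgroup. The unipotent radical of a residue $R$ is denoted by $U_R$.
\end{convention}

\section{Fixed Point Buildings and Polarity Algebras}

This section contains the notions and known results needed to state our theorems.

\begin{definition}
Let $\Delta$ be a Moufang building and let $\Gamma\le\Aut(\Delta)$ stabilize a proper residue. A \emph{$\Gamma$-chamber} is a minimal $\Gamma$-stable residue. A \emph{$\Gamma$-panel} is a $\Gamma$-stable residue that is minimal among those properly containing a given $\Gamma$-chamber. If every $\Gamma$-panel contains at least three $\Gamma$-chambers, then $\Gamma$ is a \emph{descent group}.
\end{definition}

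\begin{theorem}\label{desc}
Let $\Delta$ and $\Gamma$ be as above.
\begin{enumerate}[\rm(i)]
\item If there is a $\Gamma$-chamber such that every $\Gamma$-panel containing it contains at least three $\Gamma$-chambers, then $\Gamma$ is a descent group.
\end{enumerate}
If $\Gamma$ is a descent group, then the following also hold:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item All $\Gamma$-chambers have the same type $J$, and two distinct $\Gamma$-chambers in a $\Gamma$-panel are opposite in that panel. The $\Gamma$-chambers form a building $\Delta^\Gamma$, whose rank is the number of $\Gamma$-orbits on the types outside $J$.
\item If this rank is $1$, then $\Delta^\Gamma$ is a Moufang set with root group $C_{U_R}(\Gamma)$ at $R$.
\item If this rank is at least $2$, then $\Delta^\Gamma$ is Moufang, and the unipotent radical in $\Delta^\Gamma$ of a $\Gamma$-stable residue $R$ is $C_{U_R}(\Gamma)$.
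\item Let $\Delta$ be of type $F_4$. Then $\Delta^\Gamma$ is an octagon if $\Gamma\ne\Gamma^\circ$ and $J=\emptyset$, and a quadrangle if $\Gamma=\Gamma^\circ$ and $J=\{2,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Chapters 22 and 24 of \cite{MPW}, in particular 22.20, 22.37, 24.31 and 24.32, and \cite[2.17--2.18]{DSW}.
\end{proof}

\begin{notation}
An \emph{octagonal set} $(K,\theta)$ is a field of characteristic~$2$ with a \emph{Tits endomorphism}, that is, an endomorphism $\theta$ such that $x^{\theta\theta}=x^2$. We always put $F=K^\theta$. The elements of $\Tr(K)=\{x+x^\theta\mid x\in K\}$ are the \emph{Tits traces}, and $\Aut(K,\theta)$ is the centralizer of $\theta$ in $\Aut(K)$. The maps $x\mapsto x^{\theta+1}$ and $x\mapsto x^{\theta-1}$ are mutually inverse on $K^*$. We write $[K]=\{[t]\mid t\in K\}$ for the additive group of $K$ with the scalar multiplication $a[t]=[a^\theta t]$.
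\end{notation}

\begin{notation}\label{oct}
Every Moufang octagon has the form $\Omega=\mathcal O(L,\theta)$ for an octagonal set $(L,\theta)$. By \cite[13.2--13.3]{DSW}, $\Omega=\Delta^{\langle\sigma\rangle}$ for a polarity $\sigma$ of a building $\Delta=F_4(L,\theta)$, and $\Aut(\Omega)$ can be identified with the centralizer of $\sigma$ in $\Aut(\Delta)^\circ$. By \ref{desc}(iv), if $\Gamma$ is a descent group of $\Omega$, then $\Gamma\times\langle\sigma\rangle$ is a descent group of $\Delta$ with the same fixed point building.

For octagons and for buildings of type $F_4$, we let $\psi$ denote the \emph{Galois map} of \cite[11.6 and 13.4]{DSW}. This homomorphism assigns to each type-preserving automorphism its accompanying field automorphism and is trivial on root groups. The elements of $\ker\psi$ are \emph{linear}, and a type-preserving group is \emph{Galois} if $\psi$ is injective on it.
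\end{notation}

\begin{definition}\label{pa}
Let $(K,\theta)$ be an octagonal set. Let $(V,q)$ be a quadratic space over $K$ whose bilinear form $f$ has $[K]$ as a subspace of its radical. Suppose that $V$ carries a multiplication such that for all $u,v,w\in V$ and $t\in K$,
\begin{alignat*}{2}
&\text{(R1) $x\mapsto xv$ is $K$-linear,}&\qquad&\text{(R2) }v[t]=tv,\\
&\text{(R3) }u\cdot tv=t^\theta\, uv,&&\text{(R4) }[t]v=[tq(v)],\\
&\text{(R5) }uv\cdot v=q(v)^\theta u,&&\text{(R6) }v\cdot uv=q(v)\,vu,\\
&\text{(R7) }u(v+w)=uv+uw+[f(vu,w)].
\end{alignat*}
Then $V$ is a \emph{polarity algebra} \cite[7.1]{DSW} if $q$ is anisotropic and $f\ne0$. We call $V$ a \emph{weak polarity algebra} if $K$ is infinite and $[K]$ is the whole radical and has codimension~$4$. By \cite[7.3 and 9.20]{DSW}, polarity algebras are weak polarity algebras.
\end{definition}

\begin{notation}\label{MP}
A polarity algebra $V$ defines a Moufang quadrangle of type $F_4$. Its root groups $X_1(V),\dots,X_4(V)$ are copies of $(V,+)$, consecutive root groups commute, and
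\begin{equation}\label{comm}
\begin{gathered}
{}[X_1(u),X_3(v)]=X_2([f(u,v)]),\qquad [X_2(u),X_4(v)]=X_3([f(u,v)]),\\
[X_1(u),X_4(v)]=X_2(vu)X_3(uv).
\end{gathered}
\end{equation}
The maps $X_i(v)\mapsto X_{5-i}(v)$ define a polarity, whose fixed point building we denote by $M(V)$. Every polarity of a quadrangle of type $F_4$ arises in this way; see \cite[\S6 and the proof of 9.20]{DSW}. Thus the Moufang sets \emph{of outer $F_4$-type} are the $M(V)$. Their root groups have nilpotency class~$3$ by \cite[15.7]{DSW}.
\end{notation}

\begin{definition}\label{sim}
A \emph{similarity} from a weak polarity algebra $V$ to another one $V'$, with \emph{multiplier} $m\in K'^*$, is a bijection $\zeta$ that is semilinear with respect to an isomorphism $\chi\colon(K,\theta)\to(K',\theta')$ and satisfies
$$\zeta(u)\zeta(v)=m\,\zeta(uv),\qquad\zeta([t])=[mt^\chi],\qquad q'(\zeta(v))=m^{\theta'}q(v)^\chi.$$
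It is an \emph{isomorphism} if $m=1$. Applying $\zeta$ in $X_1,X_4$ and $m\zeta$ in $X_2,X_3$ preserves \eqref{comm}. Hence a similarity of polarity algebras induces an isomorphism of the quadrangles that respects the polarities.

For $m\in K^*$, the space $V$ with the product $m\,uv$, the form $m^\theta q$ and the embedding $t\mapsto[t/m]$ again satisfies (R1)--(R7). We call it a \emph{rescaling} of $V$. The identity map is a similarity from $V$ to this rescaling with multiplier $m$.
\end{definition}

\begin{definition}\label{pf}
Let $N_\lambda(x,y)=x^2+xy+\lambda y^2$. For $\lambda\in K$ and $b\in K\setminus F$, let $q_{\lambda,b}$ be the quadratic form
$$b\big(N_\lambda(x_1,y_1)+b^\theta N_\lambda(x_2,y_2)\big)+t^\theta$$
on $K^4\oplus[K]$, and let $I_K(b)$ be the additive group
$$I_K(b)=\{z^2+z\mid z\in K\}+bF+b^\theta K^2.$$
A \emph{polar form} over $(K,\theta)$ is a form isometric to some $q_{\lambda,b}$ with $\lambda\in\Tr(K)\setminus I_K(b)$. An extension $(L,\theta)$ of $(K,\theta)$ with $K\cap L^\theta=F$ \emph{splits} a polar form $q$ if $q\otimes_KL$ takes a value in $L^\theta$ outside its radical. If $L/K$ is a Galois extension, then $L^\theta=FL^2$, and this just means that $q\otimes_KL$ is isotropic.
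\end{definition}

\begin{definition}\label{classical}
A Moufang set is \emph{of Suzuki type} if it is the fixed point building of a polarity of an indifferent quadrangle, that is, of a Moufang quadrangle with $[U_1,U_3]=[U_2,U_4]=1$; see \cite{VM}.

Next let $D$ be a division ring of characteristic~$2$ with an involution $*$, possibly trivial. Let $D_0$ be an additive group of symmetric elements that contains all $a+a^*$ and satisfies $a^*D_0a\subset D_0$ for all $a\in D$. Let $E$ be a right vector space over $D$ with a hermitian form $h$ and a map $\pi\colon E\to D/D_0$ such that
$$\pi(xa)=a^*\pi(x)a,\quad\pi(x+y)=\pi(x)+\pi(y)+h(x,y),\quad h(x,x)=\pi(x)+\pi(x)^*.$$
Suppose that $\pi$ vanishes on at least three points (one-dimensional subspaces) and that no two such points are orthogonal. These points form a Moufang set. Its root group at $p$ consists of the isometries that are trivial on $p$, $p^\perp/p$ and $E/p^\perp$. We call these orthogonal and unitary Moufang sets \emph{classical}.

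In both classes, the root groups are nilpotent of class at most~$2$.
\end{definition}

\section{Main Results}

The results in this section are proved in \S\ref{s9}. By \ref{oct}, the first applies in particular to every descent group of a Moufang octagon.

\begin{theorem}\label{A}
Let $\Delta$ be a building of type $F_4$, let $\Gamma$ be any descent group of $\Delta$ that is not type-preserving and let $J$ be the type of the $\Gamma$-chambers. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $J=\emptyset$ and $\Delta^\Gamma$ is a Moufang octagon.
\item $J=\{2,3\}$, $\Gamma^\circ$ is a descent group, $\Xi=\Delta^{\Gamma^\circ}$ is a Moufang quadrangle, and $\Delta^\Gamma$ is the fixed point building of the polarity of $\Xi$ induced by $\Gamma$. Either $\Xi$ is of type $F_4$ and $\Delta^\Gamma$ is of outer $F_4$-type, or $\Xi$ is indifferent and $\Delta^\Gamma$ is of Suzuki type.
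\item $J=\{1,4\}$ and $\Delta^\Gamma$ is a classical Moufang set.
\end{enumerate}
If $\Gamma^\circ$ is finite and Galois and $J\ne\emptyset$, then $\Delta^\Gamma$ is of outer $F_4$-type.
\end{theorem}

\begin{corollary}\label{A1}
Let $M$ be a Moufang set whose root groups are not nilpotent of class at most~$2$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $M$ is the fixed point building of a descent group of a Moufang octagon.
\item $M$ is the fixed point building of a non-type-preserving descent group of a building of type $F_4$.
\item $M$ is the fixed point building of a non-type-preserving descent group of a Moufang quadrangle.
\item $M$ is of outer $F_4$-type.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{B}
Let $(K,\theta)$ be an octagonal set. Then the following hold:
\begin{enumerate}[\rm(i)]
\item The quadratic forms of the polarity algebras over $(K,\theta)$ are exactly the polar forms. There is a $K$-linear similarity between two such algebras if and only if their quadratic forms are similar. We may therefore write $M(K,\theta,q)$ for $M(V)$.
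\item $M(K,\theta,q)\cong M(K',\theta',q')$ if and only if some isomorphism from $(K,\theta)$ to $(K',\theta')$ carries $q$ to a form similar to $q'$.
\item The forms $q_{\lambda,b}$ and $q_{\lambda',b}$ are similar if and only if $\lambda+\lambda'\in I_K(b)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{B1}
Let $\Xi$ be the Moufang quadrangle of a quadratic space of type $F_4$ over $K$. Two polarities of $\Xi$ that give rise, as in \cite[6.2--6.8]{DSW}, to the same Tits endomorphism of $K$ are conjugate in $\Aut(\Xi)$.
\end{corollary}

\begin{theorem}\label{C}
Let $\Omega=\mathcal O(L,\theta)$, let $G$ be any subgroup of $\Aut(L,\theta)$ and let $K$ be its fixed field. Let $\mathcal D$ be the set of descent groups $\Gamma$ of $\Omega$ such that $\psi(\Gamma)=G$ and $\Omega^\Gamma$ is of outer $F_4$-type. Then every $\Gamma\in\mathcal D$ is Galois, and there is a bijection $\Gamma\mapsto q_\Gamma$ between
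\begin{enumerate}[\rm(a)]
\item the classes of $\mathcal D$ under conjugation by linear automorphisms of $\Omega$ and
\item the similarity classes of polar forms over $(K,\theta)$ that are split by $(L,\theta)$,
\end{enumerate}
such that $\Omega^\Gamma\cong M(K,\theta,q_\Gamma)$.
\end{theorem}

\begin{remark}\label{finite}
A finite Galois group that stabilizes a proper residue is a descent group \cite[3.10]{DSW}. For finite $G$, it follows from \ref{A} that $\mathcal D$ consists of \emph{all} Galois groups over $G$ that stabilize a panel but no chamber. The setting of \cite[4.1--4.2]{DSW} is the case $|G|=2$. In that case \ref{C} adds a description of all the octagons that can be used and shows that the involution is unique up to conjugacy.

Moufang sets of Suzuki type and classical Moufang sets do occur in \ref{A}, and finiteness cannot be omitted from its last assertion; see \ref{ex1} and \ref{ex2}. We do not determine exactly which members of these two classes occur.
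\end{remark}

\section{Descent Groups That Are Not Type-Preserving}\label{s4}

In this section and the next, $\Delta$, $\Gamma$ and $J$ are as in \ref{A} and $J\neq\emptyset$. Since $J$ is invariant under the diagram automorphism, it is $\{2,3\}$ or $\{1,4\}$, and $\Delta^\Gamma$ has rank~$1$. We fix $\rho\in\Gamma\setminus\Gamma^\circ$ and two $\Gamma$-chambers $R$ and $R'$. They are opposite by \ref{desc}(ii).

\begin{lemma}\label{aniso}
$R$ is a $\Gamma^\circ$-chamber.
\end{lemma}

\begin{proof}
The residue $R$ is a generalized $4$-gon or $2$-gon. If $\Gamma^\circ$ stabilizes a proper residue of $R$, then it fixes a vertex $x$ of the incidence graph of $R$. The $\Gamma$-orbit of $x$ is $\{x,x^\rho\}$. These two vertices are at odd distance, so they are not opposite. The middle edge of the unique shortest path joining them is a chamber fixed by $\Gamma$, a contradiction.
\end{proof}

\begin{notation}\label{coord}
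By \cite[10.2]{Tits}, $\Delta$ comes from a composition algebra $L'$ over a field $L$. In a $\{2,3\}$-residue, one of $[U_1,U_3]$ and $[U_2,U_4]$ is trivial and the other is given by the bilinear form of the norm of $L'$. Since $\rho$ interchanges types, this bilinear form vanishes. Thus the characteristic is $2$ and $L'$ is a field with $L'^2\subset L$.

Let $\Sigma$ be an apartment meeting $R$ and $R'$, and let $c\in R\cap\Sigma$. We identify the roots of $\Sigma$ with a root system $\Phi$, with basis $\alpha_1,\dots,\alpha_4$ determined by $c$ and with $\alpha_1,\alpha_2$ long. By \cite[11.2]{DSW}, the root groups $U_\alpha$ are parametrized by maps $x_\alpha$, defined on $L$ for long $\alpha$ and on $L'$ for short $\alpha$. For $\beta\ne-\alpha$, the commutator $[x_\alpha(s),x_\beta(t)]$ is $x_{\alpha+\beta}(st)$ if the angle is $120^\circ$, it is $x_{\alpha+\beta}(st)x_{\alpha+2\beta}(st^2)$ if the angle is $135^\circ$ and $\alpha$ is long, and it is trivial for all other angles. By \cite[11.4--11.6]{DSW}, an automorphism $g$ fixing $\Sigma$ pointwise acts as $x_\alpha(t)\mapsto x_\alpha(\lambda_\alpha t^{\psi(g)})$ for suitable constants $\lambda_\alpha$.
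\end{notation}

\begin{notation}\label{rays}
Let $\Phi_J$ be the set of roots in the span of $\{\alpha_j\mid j\in J\}$ and let $\Pi$ be the plane orthogonal to $\Phi_J$. The projections to $\Pi$ of the remaining roots lie on $2n$ rays. Here $n=4$ if $J=\{2,3\}$, in which case the rays are equally spaced, and $n=6$ if $J=\{1,4\}$. We number the rays $r_i$ cyclically modulo $2n$, so that the positive roots project to $r_1,\dots,r_n$, and so that $\alpha_1$ (if $n=4$) or $\alpha_3$ (if $n=6$) projects to $r_n$. Let $Z_i$ be the group generated by the $U_\alpha$ with $\alpha$ projecting to $r_i$, and let
$$Y_i=C_{Z_i}(\Gamma^\circ).$$
The lines perpendicular to the $r_i$ cut $\Pi$ into $2n$ sectors. These sectors and their bounding rays are faces of the Coxeter complex, so they correspond to residues of $\Delta$ of rank $2$ and $3$, respectively. Let $H_J$ be the stabilizer of $R$ and $R'$ in $\Aut(\Delta)^\circ$.
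\end{notation}

\begin{lemma}\label{Z}
The following hold:
\begin{enumerate}[\rm(i)]
\item $U_R=Z_1\cdots Z_n$ and $U_{R'}=Z_{n+1}\cdots Z_{2n}$. Factorizations in a product of $n$ consecutive groups $Z_i$ are unique, and $[Z_i,Z_j]\subset Z_{i+1}\cdots Z_{j-1}$ for $i<j<i+n$.
\item $H_J$ is generated by the pointwise stabilizer of $\Sigma$ and the $U_\alpha$ for $\alpha\in\Phi_J$. It normalizes each $Z_i$. Hence $C_{Z_i\cdots Z_j}(\Gamma^\circ)=Y_i\cdots Y_j$ for $i\le j<i+n$.
\item $Y_i^\rho=Y_{n+1-i}$.
\item Let $T$ be the residue of a ray perpendicular to $r_i$. Let $A,B\subset T$ be the residues of the two adjacent sectors, with $A$ on the side of $r_i$. Then $T$ is $\Gamma^\circ$-stable, and $A$ and $B$ are $\Gamma^\circ$-chambers that are opposite in $T$. If $T$ is irreducible, then $Z_i$ and $Z_{i+n}$ act faithfully on $T$ as the unipotent radicals of $A$ and $B$.
\end{enumerate}
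\end{lemma}

\begin{proof}
Assertion (i) follows from the commutator relations and the usual uniqueness of factorization over a system of positive roots.

The group generated by the $U_\alpha$ for $\alpha\in\Phi_J$ lies in $H_J$ and is transitive on ordered pairs of opposite chambers of $R$. An element of $H_J$ fixing $R\cap\Sigma$ pointwise also fixes $R'\cap\Sigma$, and hence $\Sigma$, pointwise. This gives the generators in (ii), and they normalize $Z_i$ by \ref{coord}. By the same argument, the coset $H_J\rho$ contains an element stabilizing $\Sigma$ and $c$. This element induces on $\Pi$ the reflection that preserves the sector of $R$. Thus (iii) holds.

The generators of $H_J$ stabilize the residue of every face contained in $\Pi$. The residues $R$, $A$ and $B$ are cut by the same walls of $\Sigma$, namely those of $\Phi_J$. The projections from $R$ to $A$ and $B$ are therefore $H_J$-equivariant isomorphisms, and $A$ and $B$ are $\Gamma^\circ$-chambers by \ref{aniso}. Finally, the roots that cut $T\cap\Sigma$ and contain $A\cap\Sigma$ are exactly those projecting to $r_i$, and their opposites contain $B\cap\Sigma$. Thus (iv) holds.
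\end{proof}

\begin{proposition}\label{case23}
Suppose that $J=\{2,3\}$. Then {\rm\ref{A}(ii)} holds, $Y_1,\dots,Y_4$ is a root group sequence of $\Xi$, and $\Xi$ is of type $F_4$ if and only if $[Y_2,Y_4]\ne1$.
\end{proposition}

\begin{proof}
The group $Y_1Y_2Y_3Y_4$ contains the non-trivial group $C_{U_R}(\Gamma)$. By \ref{Z}(iii), either $Y_1$ and $Y_4$ are both non-trivial or $Y_2$ and $Y_3$ are. In both cases, the lines perpendicular to the two corresponding rays meet at $45^\circ$ and therefore bound a sector. The residue of this sector is a $\Gamma^\circ$-chamber. Each of the two $\Gamma^\circ$-panels containing it is a residue $T$ as in \ref{Z}(iv) with $Y_i\ne1$, so it contains the three $\Gamma^\circ$-chambers $A$, $B$ and $B^y$, where $1\ne y\in Y_i$. By \ref{desc}, $\Gamma^\circ$ is a descent group and $\Xi$ is a Moufang quadrangle.

The residues of the eight sectors form an apartment of $\Xi$. The group $Z_i$ acts trivially on the residues of the rays $r_{i-1}$, $r_i$ and $r_{i+1}$, since it lies in their unipotent radicals. With $T$, $A$ and $B$ as in \ref{Z}(iv), each $\Gamma^\circ$-chamber of $T$ other than $A$ is $B^z$ for a unique $z\in Z_i$, and uniqueness forces $z\in Y_i$. Thus the $Y_i$ are the root groups of $\Xi$ belonging to this apartment.

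The element $\rho$ induces a polarity of $\Xi$. By \ref{aniso}, its fixed chambers are exactly the $\Gamma$-chambers. By \ref{desc}(iii)--(iv), the two Moufang sets on this set agree. If $[Y_2,Y_4]=1$, then $[Y_1,Y_3]=1$ and $\Xi$ is indifferent. Otherwise $\Xi$ is of type $F_4$, because by the classification \cite[17.4]{TW} no other Moufang quadrangle has a polarity; compare the proof of \cite[9.20]{DSW}.
\end{proof}

\begin{remark}\label{quad}
This proof applies unchanged to a non-type-preserving descent group of a Moufang quadrangle. There $R$ and $R'$ are chambers and the $Z_i$ are the eight root groups of the apartment containing them. The fixed point building is again of outer $F_4$-type or of Suzuki type.
\end{remark}

\begin{lemma}\label{vanish}
If $J=\{1,4\}$, then $Y_i=1$ unless $i\equiv2\pmod 3$.
\end{lemma}

\begin{proof}
The coefficients of $\alpha_2$ and $\alpha_3$ in the roots that project to $r_1,\dots,r_6$ are proportional to
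$$(1,0),\quad(1,1),\quad(3,4),\quad(2,3),\quad(1,2),\quad(0,1),$$
and the numbers of these roots are $2,7,2,2,7,2$. If $i\not\equiv2\pmod3$, then $Z_i=U_\alpha U_{\alpha+\alpha_j}$ with $j\in\{1,4\}$ and $\alpha$ orthogonal to $\alpha_{5-j}$. By \ref{coord}, $Z_i$ is a two-dimensional vector space over $L$ or $L'$ on which $H_J$ acts semilinearly. It is the natural module for $\langle U_{\pm\alpha_j}\rangle$ and is centralized by $U_{\pm\alpha_{5-j}}$. Thus $H_J$ is transitive on its one-dimensional subspaces, and the stabilizer of $U_{\alpha+\alpha_j}$ is the stabilizer of the $(5-j)$-panel containing $c$. By \ref{aniso}, $\Gamma^\circ$ fixes no non-zero vector.
\end{proof}

\begin{proposition}\label{speiser}
If $\Gamma^\circ$ is finite and Galois, then $J=\{2,3\}$ and $[Y_2,Y_4]\ne1$.
\end{proposition}

\begin{proof}
The group $\Gamma^\circ$ acts faithfully on $L$. By Galois descent for vector spaces, an $L$-vector space with a semilinear action of $\Gamma^\circ$ is spanned by its fixed vectors. If $J=\{1,4\}$, this gives $Y_1\ne1$, contrary to \ref{vanish}. So $J=\{2,3\}$. Each of $Z_2$ and $Z_4$ is the product of four long root groups and one short root group. By \ref{coord} and \ref{Z}(ii), it is an $L$-vector space $L^4\oplus L'$ on which $H_J$ acts semilinearly. The commutator map on $Z_2\times Z_4$ is a non-zero $L$-bilinear map into the root group of the highest root. Since $Y_2$ and $Y_4$ span, it does not vanish on $Y_2\times Y_4$.
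\end{proof}

\section{The Classical Case}\label{s5}

Our goal in this section is \ref{A}(iii), so let $J=\{1,4\}$. We apply \ref{Z}(iv) with $i=5$ and write $\ell,\ell'$ for $A,B$. The roots that cut $T\cap\Sigma$ form a system $\Psi$ of type $B_3$ with basis $\alpha_1$, $\alpha_2+2\alpha_3$, $\alpha_4$. Hence $T$ is the polar space of the quadratic form
$$Q=x_1x_2+x_3x_4+x_5x_6+y^2$$
on the $L$-vector space $W=L^6\oplus L'$, and $\ell,\ell'$ are opposite lines of this polar space.

\begin{proposition}\label{transfer}
$\Gamma^\circ$ induces a descent group of $T$, and $T^{\Gamma^\circ}\cong\Delta^\Gamma$.
\end{proposition}

\begin{proof}
By \ref{Z} and \ref{vanish}, the groups $N=\langle Y_5,Y_{11}\rangle$ and $N^\rho=\langle Y_2,Y_8\rangle$ centralize each other, and both centralize $\rho^2\in\Gamma^\circ$. Thus $\delta(y)=yy^\rho$ defines a homomorphism from $N$ to the centralizer of $\Gamma$. Since $C_{U_R}(\Gamma^\circ)=Y_2\times Y_5$, the map $\delta$ sends $Y_5$ isomorphically onto $C_{U_R}(\Gamma)$. Likewise it sends $Y_{11}$ onto $C_{U_{R'}}(\Gamma)$. In particular, $Y_5\ne1$. By \ref{desc}(i), $\Gamma^\circ$ induces a descent group of $T$. Its fixed point building is a Moufang set on the set $X$ of $\Gamma^\circ$-stable lines, with root groups $Y_5$ and $Y_{11}$ at $\ell$ and $\ell'$.

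The group $N$ acts transitively on $X$ and, through $\delta$, on $\Delta^\Gamma$. The stabilizer of $\ell$ in $\langle U_\alpha\mid\alpha\in\Psi\rangle$ is a parabolic subgroup normalizing $Z_5$. Hence $N_\ell$ normalizes $Y_5$, and $\delta(N_\ell)$ fixes the unique fixed point $R$ of $\delta(Y_5)$. There is therefore an $N$-equivariant map $X\to\Delta^\Gamma$ sending $\ell$ to $R$. It sends $\ell'$ to the unique fixed point $R'$ of $\delta(Y_{11})$. Since $Y_5$ is sharply transitive on the complements of $\ell$ and of $R$, the map is bijective. It matches the root groups at $\ell$ and $R$, and hence all root groups.
\end{proof}

The next proof is the familiar transfer of a hermitian structure to an endomorphism ring.

\begin{proposition}\label{case14}
$T^{\Gamma^\circ}$ is classical.
\end{proposition}

\begin{proof}
Let $\tilde\Gamma$ be the group of all semi-similitudes of $Q$ that induce elements of $\Gamma^\circ$ on $T$. Every element of $\Gamma^\circ$ is so induced, by \cite[8.6]{Tits}. Call a bilinear form \emph{invariant} if $\tilde\Gamma$ transforms it with the same factors and field automorphisms as it does the bilinear form $f_Q$ of $Q$. The lines in $X$ are irreducible $\tilde\Gamma$-modules and are pairwise opposite. Any two are isomorphic, since $f_Q$ identifies both with the dual of a third.

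Pairing $\ell$ with $\ell'\cong\ell$, we obtain a non-zero invariant bilinear form on $\ell$. If it is not symmetric, we add its transpose. This yields a non-zero symmetric invariant form $\langle\,,\rangle$, which is non-degenerate by irreducibility. Let $D$ be the division ring of $L$-linear maps $\ell\to\ell$ commuting with $\tilde\Gamma$, let $*$ be the adjoint involution and let
$$D_0=\{a\in D\mid\langle x,ax\rangle=0\text{ for all }x\in\ell\},\qquad E=\sum_{k\in X}\Hom_{\tilde\Gamma}(\ell,k)\subset\Hom_L(\ell,W).$$
Define $h\colon E\times E\to D$ by $\langle x,h(\varphi,\varphi')y\rangle=f_Q(\varphi x,\varphi'y)$. If $\varphi=\sum\varphi_i$ and each $\varphi_i(\ell)$ lies in $X$, then $Q(\varphi x)=\langle x,ax\rangle$ for $a=\sum_{i<j}h(\varphi_i,\varphi_j)$. This identity determines $a$ modulo $D_0$, and we set $\pi(\varphi)=a+D_0$. The identities in \ref{classical} follow from this description of $\pi$.

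A non-zero $\varphi\in E$ is injective, and $\pi(\varphi)=0$ if and only if $\varphi(\ell)\in X$. So $\varphi D\mapsto\varphi(\ell)$ is a bijection from the singular points of $\pi$ to $X$, and no two singular points are orthogonal.

Let $p$ be the point corresponding to $k\in X$. An element of the root group of $T^{\Gamma^\circ}$ at $k$ is induced by a unique isometry $z$ of $Q$ that is trivial on $k$, $k^\perp/k$ and $W/k^\perp$. By uniqueness, $z$ commutes with $\tilde\Gamma$. Then $\varphi\mapsto z\varphi$ is an isometry of $(E,h,\pi)$ that is trivial on $p$, $p^\perp/p$ and $E/p^\perp$. Thus each root group of $T^{\Gamma^\circ}$ lies in the corresponding classical root group. Both are sharply transitive on the remaining points, so they are equal.
\end{proof}

\section{Polar Forms}

In this section we prove \ref{B}(iii). We fix $(K,\theta)$ and $b\in K\setminus F$, and put $\alpha=b^\theta$ and $I=I_K(b)$. Note that $\alpha\in F\setminus K^2$ and $b^{-1}F=bF$. For $a\in K\setminus F$, let
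$$\phi(\lambda,a)=a(N_\lambda\perp\alpha N_\lambda)\perp[K],$$
where $[K]$ carries the form $[t]\mapsto t^\theta$. Thus $q_{\lambda,b}=\phi(\lambda,b)$.

\begin{lemma}\label{forms}
Let $a\in bF^*$. Then the following hold:
\begin{enumerate}[\rm(i)]
\item $\phi(\lambda,a)$ is isotropic if and only if $\lambda\in I$.
\item $\phi(\lambda,a)\cong\phi(\lambda',a)$ if and only if $\lambda+\lambda'\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form is isotropic if and only if
$$(x_1^2+\alpha x_2^2)+(x_1y_1+\alpha x_2y_2)+\lambda(y_1^2+\alpha y_2^2)\in bF$$
for some $(x_1,y_1,x_2,y_2)\ne0$. Given a solution, put $s=y_1^2+\alpha y_2^2$. If $s=0$, then $y_1=y_2=0$ and $x_1^2+\alpha x_2^2\in F\cap bF=0$, which is impossible. So we can put $z=(x_1y_1+\alpha x_2y_2)/s$ and $w=(x_1y_2+x_2y_1)/s$. Then $(x_1^2+\alpha x_2^2)/s=z^2+\alpha w^2$. Division by $s\in F$ gives $z^2+z+\alpha w^2+\lambda\in bF$, so $\lambda\in I$. Conversely, this last relation says that $(z,1,w,0)$ is a solution. Thus (i) holds.

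Suppose that $\phi(\lambda,a)\cong\phi(\lambda',a)$, and add $a(N_\lambda\perp\alpha N_\lambda)$ to both sides. The left side then vanishes on a subspace of dimension~$4$. Since $N_\lambda\perp N_{\lambda'}\cong N_0\perp N_{\lambda+\lambda'}$, the right side is the sum of two hyperbolic planes and $\phi(\lambda+\lambda',a)$. Hence $\phi(\lambda+\lambda',a)$ is isotropic, and $\lambda+\lambda'\in I$.

Conversely, the substitution $x_1\mapsto x_1+zy_1+\alpha wy_2$, $x_2\mapsto x_2+wy_1+zy_2$ adds $z^2+z+\alpha w^2$ to $\lambda$. By adding suitable vectors of $[K]$ to the basis vectors belonging to $y_1$ and $y_2$, we can add any element of $a^{-1}F=bF$ to $\lambda$. Thus (ii) holds.
\end{proof}

\begin{proposition}\label{similar}
If $q_{\lambda,b}$ and $q_{\lambda',b}$ are similar, then $\lambda+\lambda'\in I$.
\end{proposition}

\begin{proof}
The plane $aN_\lambda$ has a symplectic basis with values $a$ and $\lambda/a$. Adding a vector of $[K]$ to the first basis vector, and doing likewise in $a\alpha N_\lambda$, we find that
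\begin{equation}\label{shift}
\phi(\lambda,a)\cong\phi\big(\lambda(a+s)/a,\ a+s\big)\qquad\text{for all $a\in K\setminus F$ and $s\in F$.}
\end{equation}
Suppose that $mq_{\lambda,b}\cong q_{\lambda',b}$. Comparing values on the radicals gives $m\in F^*$, so $\phi(\lambda,mb)\cong\phi(\lambda',b)$. Hence $mb=bz+s$, where $s\in F$ and $z$ is a value of $N=N_{\lambda'}\perp\alpha N_{\lambda'}$. We have $z\ne0$ because $mb\notin F$. Since $N$ is the norm of a quaternion algebra, $zN\cong N$. Therefore
$$\phi(\lambda,mb)\cong\phi(\lambda',b)\cong\phi(\lambda',bz)\cong\phi(\lambda'm/z,mb)$$
by \eqref{shift}, and $\lambda+\lambda'm/z\in I$ by \ref{forms}(ii). If $s=0$, then $z=m$ and we are done. Otherwise $z=m+s/b\notin F$. The form $\phi(\lambda',z)\cong N\perp[K]$ is isotropic, because both summands represent~$1$. By \eqref{shift}, it is isometric to $\phi(\lambda'+\lambda'm/z,\,s/b)$. So $\lambda'+\lambda'm/z\in I$ by \ref{forms}(i), and hence $\lambda+\lambda'\in I$.
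\end{proof}

\section{Frames}\label{s7}

The main result of this section is \ref{unique}. Let $V$ be a weak polarity algebra over $(K,\theta)$, and let $\equiv$ denote congruence modulo $[K]$. Modulo $[K]$, the product is linear in the first factor and $\theta$-semilinear in the second. The following identities are contained in \cite[7.4, 7.5, 7.8--7.11 and 7.14(iii)]{DSW}. Their proofs use anisotropy only through the fact that $K$ is infinite, so they hold in $V$.
\begin{gather}
f(u,uw)=0,\qquad f(u,vw)=f(uw,v),\label{I1}\\
v\cdot wu=f(u,vw)u+f(u,v)uw+q(u)vw,\label{I2}\\
uv\cdot w+uw\cdot v\equiv f(v,w)^\theta u,\label{I3}\\
q(uv)=q(u)q(v)^\theta,\qquad q([t])=t^\theta,\label{I4}\\
f(uv,uw)=f(v,wu)^\theta+q(u)f(v,w)^\theta,\qquad f(uv,wv)=q(v)^\theta f(u,w),\label{I5}\\
f(uv,zw)+f(uw,zv)=f(u,z)f(v,w)^\theta.\label{I6}
\end{gather}
By \eqref{I4}, a vector is determined by its class modulo $[K]$ and its value under $q$.

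\begin{definition}
A \emph{frame} is a pair $(d,e)$ in $V$ with $q(d)\notin F$, $f(d,e)=1$ and $f(dd,e)=0$. Its \emph{label} is the pair
$$(\mu,b)=\big(f(de,ed),\ q(d)\big).$$
The frame is \emph{reduced} if $f(ee,d)=0$.
\end{definition}

For anisotropic $q$, reduced frames and the relation $q(d)q(e)=\mu+\mu^\theta$ appear in \cite[8.5]{DSW} and its proof.

\begin{lemma}\label{frame}
The following hold:
\begin{enumerate}[\rm(i)]
\item Every $d$ with $q(d)\notin F$ is the first vector of a frame. If $q$ is anisotropic, this applies to every $d\notin[K]$.
\item Every label is the label of a reduced frame.
\item Let $(d,e)$ be reduced with label $(\mu,b)$, and put $\lambda=\mu+\mu^\theta$. Then $V=\langle d,e\rangle\perp\langle dd,ed\rangle\perp[K]$, $q(e)=\lambda/b$, $q\cong q_{\lambda,b}$ and
$$b^\theta de\equiv\mu\,dd+b\,ed,\qquad b^\theta ee\equiv q(e)\,dd+(\mu+1)\,ed.$$
\end{enumerate}
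\end{lemma}

\begin{proof}
If $dd\equiv kd$, then $q(d)^\theta d=dd\cdot d\equiv k^2d$ and so $q(d)=k^\theta\in F$. Hence $d$ and $dd$ are independent modulo $[K]$, and a suitable $e$ exists. If $d\notin[K]$ and $q(d)=t^\theta$, then $d+[t]$ is isotropic. Thus (i) holds.

For every frame, \eqref{I1}, \eqref{I5} and \eqref{I6} give
\begin{equation}\label{gram}
\begin{gathered}
f(d,dd)=f(d,ed)=f(d,de)=f(e,ed)=0,\\
f(dd,ed)=b^\theta,\qquad f(de,dd)=b,\qquad f(dd,ee)=\mu+1.
\end{gathered}
\end{equation}
Replacing $e$ by $e+[s]$ adds $s$ to $f(ee,d)$. Modulo $[K]$, it adds $sd$ to $de$ and does not change $ed$, so it preserves $\mu$. Thus (ii) holds.

The decomposition in (iii) follows from \eqref{gram}. In a reduced frame, $de$ and $ee$ are orthogonal to $d$ and $e$ by \eqref{I1}, and $f(ee,ed)=q(e)$ by \eqref{I5}. With \eqref{gram}, this gives the two congruences. By \eqref{I2}, $d\cdot de=ed+q(e)dd$. On the other hand, write $de=b^{-\theta}(\mu\,dd+b\,ed)+[t]$. Then (R2), (R3) and (R6) give
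$$d\cdot de\equiv b^{-1}(\mu^\theta dd+b^\theta de)+td\equiv b^{-1}\lambda\,dd+ed+td.$$
Hence $q(e)=\lambda/b$. So $q(xd+ybe)=bN_\lambda(x,y)$. Right multiplication by $d$ maps $\langle d,e\rangle$ onto $\langle dd,ed\rangle$ and multiplies $q$ by $b^\theta$. Thus $q\cong q_{\lambda,b}$.
\end{proof}

\begin{proposition}\label{rigid}
Let $V'$ be a weak polarity algebra over $(K',\theta')$ and let $\chi\colon(K,\theta)\to(K',\theta')$ be an isomorphism. Let $(d,e)$ and $(d',e')$ be reduced frames of $V$ and $V'$ with labels $(\mu,b)$ and $(\mu^\chi,b^\chi)$. Then the $\chi$-semilinear map $\zeta$ that sends $d,e,dd,ed,[t]$ to $d',e',d'd',e'd',[t^\chi]$ is an isomorphism.
\end{proposition}

\begin{proof}
By \ref{frame}(iii), \eqref{I4} and \eqref{gram}, $q'(\zeta(v))=q(v)^\chi$ for all $v$. By \eqref{I4}, an equation $\zeta(uv)=\zeta(u)\zeta(v)$ therefore holds as soon as it holds modulo $[K']$. Let $S$ be the set of all $v$ for which it holds for every $u$. Then $S$ is a subspace containing $[K]$. By (R1) and (R4), membership in $S$ can be tested with $u\in\{d,e,dd,ed\}$. So $d\in S$ by (R5). The congruences in \ref{frame}(iii), together with the congruence $ud\cdot e\equiv ue\cdot d+u$ from \eqref{I3}, show that $e\in S$. By \eqref{I2}, $S$ is closed under multiplication. Hence $S=V$.
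\end{proof}

\begin{notation}
Let $\Lambda(V)$ be the set of labels of all frames of all rescalings of $V$.
\end{notation}

\begin{lemma}\label{moves}
Let $(\mu,b)\in\Lambda(V)$. Then $\Lambda(V)$ also contains the following pairs:
\begin{enumerate}[\rm(i)]
\item $(\mu,sb)$ for all $s\in F^*$;
\item $(\mu+\nu,b)$ for all $\nu\in\Tr(K)+bF$;
\item $(\mu+1,b)$;
\item $\big(\mu(b'/b)^{\theta+1},b'\big)$ for all $b'\in b+F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(\mu,b)$ is the label of a frame $(d,e)$ of $V$. In the rescaling by $m$, the pair $(d,m^{-\theta}e)$ is a frame with label $(\mu,m^\theta b)$. Thus (i) holds.

The pair $(d,e+sd)$ is a frame. By \eqref{gram}, the first entry of its label is
$$f(de+s^\theta dd,\ ed+s\,dd)=\mu+sb+(sb)^\theta.$$
The pair $(d,e+s\,dd)$ is a frame as well. By (R5), (R6) and \eqref{gram}, the first entry of its label is
$$f(de+s^\theta b\,dd,\ ed+sb^\theta d)=\mu+b(sb)^\theta.$$
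Thus (ii) holds.

Next let $d'=dd$ and $e'=b^{-\theta}ed$. By \eqref{I2}, $d'd'=b^{\theta+1}d$, so $(d',e')$ is a frame. Again by \eqref{I2}, $f(d,ed\cdot ed)=bf(d,ed\cdot e)=b\mu$. Since $e'e'=b^{-\theta-2}\,ed\cdot ed$, we obtain $f(d'd',e'e')=\mu$. By \eqref{gram}, the label of $(d',e')$ is $(\mu+1,b^{\theta+1})$. Now (iii) follows from (i).

Finally, let $b'=b+t^\theta$, $d'=d+[t]$ and $e'=e+tb^{-\theta}ed$. Then $q(d')=b'$, $f(d',e')=1$ and $d'd'\equiv dd+td$, so $f(d'd',e')=t+t=0$. Thus $(d',e')$ is a frame. We have
\begin{align*}
d'e'&\equiv de+t^\theta b^{-2}\,d\cdot ed=(b'/b)\,de,\\
e'd'&\equiv e'd+te'=(ed+te)+(te+t^2b^{-\theta}ed)=(b'/b)^\theta\,ed.
\end{align*}
Thus (iv) holds.
\end{proof}

\begin{proposition}\label{chain}
Suppose that $(\mu,b)\in\Lambda(V)$ and $\nu+\nu^\theta\in I_K(b)$. Then $(\mu+\nu,b)\in\Lambda(V)$.
\end{proposition}

\begin{proof}
Write $\nu+\nu^\theta=x^2+x+bs+b^\theta w^2$ with $s\in F$. By \ref{moves}(ii), we may replace $\nu$ by $\nu+x+x^\theta+bw^\theta$. We then have $\nu+\nu^\theta\in bF$. We may also assume that $\nu\ne0$, so $\nu=z^{\theta+1}$ for some $z\in K^*$. Now
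$$\nu+\nu^\theta=z^{\theta+2}(z^{-1}+1)\qquad\text{and}\qquad z^{\theta+2}\in F^*.$$
Hence $z^{-1}+1\in bF$, which means that $b':=b/z$ lies in $b+F$. Applying \ref{moves}(iv), then \ref{moves}(iii), and then \ref{moves}(iv) again, we pass through the pairs
$$(\mu,b),\qquad(\mu/\nu,\,b'),\qquad(\mu/\nu+1,\,b'),\qquad(\mu+\nu,\,b).$$
So the last of these lies in $\Lambda(V)$.
\end{proof}

\begin{theorem}\label{unique}
If two polarity algebras $V$ and $V'$ over $(K,\theta)$ have similar quadratic forms, then there is a $K$-linear similarity from $V$ to $V'$.
\end{theorem}

\begin{proof}
Both forms have value set $F$ on their radicals, so the similarity factor lies in $F^*$. After rescaling $V$, we may assume that the forms are isometric. By \ref{frame}(i), the algebras have frames with labels $(\mu,b)$ and $(\mu',b)$ for one and the same $b$. Put $\nu=\mu+\mu'$. By \ref{frame}(ii)--(iii) and \ref{forms}(ii), $\nu+\nu^\theta\in I_K(b)$. By \ref{chain}, some rescaling of $V$ has a frame with label $(\mu',b)$. By \ref{frame}(ii) and \ref{rigid}, this rescaling is isomorphic to $V'$.
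\end{proof}

\section{The Split Algebra}

Let $(L,\theta)$ be an octagonal set with $L$ infinite, and let $\Omega$, $\Delta$ and $\sigma$ be as in \ref{oct}. In this section we identify the stabilizer of two opposite panels of $\Omega$ with the group of similarities of a weak polarity algebra. The formulas in \ref{split} and \ref{Xi} are those of \cite[9.16 and 12.15]{DSW}, with the quadratic extension replaced by $L\times L$ and with $\beta=1$.

\begin{notation}\label{split}
Let $V_L=L^4\oplus[L]$. We write its elements as $x=\sum_{i=1}^4x_ie_i+[x_0]$ and set $q(x)=x_1x_2+x_3x_4+x_0^\theta$ and
\begin{gather*}
(xy)_1=y_0x_1+y_2^\theta x_3+y_3^\theta x_4,\qquad(xy)_2=y_0x_2+y_1^\theta x_4+y_4^\theta x_3,\\
(xy)_3=y_0x_3+y_1^\theta x_1+y_3^\theta x_2,\qquad(xy)_4=y_0x_4+y_2^\theta x_2+y_4^\theta x_1,\\
(xy)_0=x_0q(y)+x_1^\theta y_1y_4+x_2^\theta y_2y_3+x_3^\theta y_2y_4+x_4^\theta y_1y_3.
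\end{gather*}
\end{notation}

\begin{lemma}
$V_L$ is a weak polarity algebra.
\end{lemma}

\begin{proof}
The axioms (R1)--(R4) and (R7) can be read off from the formulas. Expanding $(xy)_1(xy)_2+(xy)_3(xy)_4$ gives
$$(x_1x_2+x_3x_4)q(y)^\theta+\big((xy)_0+x_0q(y)\big)^\theta,$$
so $q(xy)=q(x)q(y)^\theta$. The two sides of (R5), and those of (R6), therefore have the same value under $q$, and it suffices to compare them modulo $[L]$. The formulas are invariant under the permutation $(12)(34)$ of the indices, so only the coordinates $1$ and $3$ need to be checked. Substitution gives $(xy\cdot y)_i=q(y)^\theta x_i$ for $i=1,3$ and
$$(y\cdot xy)_1=q(y)(x_0y_1+x_2^\theta y_3+x_3^\theta y_4),\qquad(y\cdot xy)_3=q(y)(x_0y_3+x_1^\theta y_1+x_3^\theta y_2),$$
as required.
\end{proof}

\begin{notation}\label{Xi}
We use the coordinates of \cite[12.2 and 12.6]{DSW}. The roots of $\Sigma$ are unit vectors, written as words in their coefficients with respect to a basis $\eta_1,\dots,\eta_4$, and a prime denotes multiplication by $\sqrt2$. There are isomorphisms $\dot x_\alpha\colon L\to U_\alpha$. The commutator $[\dot x_\alpha(s),\dot x_\beta(t)]$ equals $\dot x_{\alpha+\beta}(st)$ at $120^\circ$, equals $\dot x_{\sqrt2\alpha+\beta}(s^\theta t)\dot x_{\alpha+\sqrt2\beta}(st^\theta)$ at $135^\circ$, and is trivial at smaller angles. The polarity $\sigma$ reverses words and preserves parameters. Let $X_i(x)$ be the product of the five elements $\dot x_\alpha(x_j)$, with $\alpha$ given by the following table.
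$$\begin{array}{c|ccccc}
&x_1&x_2&x_3&x_4&x_0\\\hline
X_1&0011&01'11&0001&01'21&011'1'\\
X_2&121'1'&122'1'&111'1'&132'1'&1'2'32\\
X_3&1'1'21&1'2'21&1'1'11&1'2'31&232'1'\\
X_4&1100&111'0&1000&121'0&1'1'10
\end{array}$$
Let $R$ be the $\{2,3\}$-residue containing $c$ and let $R'$ be the residue opposite $R$ that meets $\Sigma$. Both are panels of $\Omega$. In the notation of \ref{rays}, $Z_i=X_i(V_L)$. We have $X_i(x)^\sigma=X_{5-i}(x)$.
\end{notation}

\begin{lemma}\label{splitcomm}
The maps $X_i$ are additive, $[Z_i,Z_{i+1}]=1$, and \eqref{comm} holds.
\end{lemma}

\begin{proof}
Roots in the same row or in adjacent rows make an angle of at most $90^\circ$. Between rows $2$ and $4$, the only obtuse angles are angles of $120^\circ$ joining the columns $x_1,x_2$ or the columns $x_3,x_4$, and the sum of the two roots is $232'1'$. Together with $\sigma$, this proves everything except the last relation in \eqref{comm}.

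Suppose that $u$ and $v$ each have only one non-zero coordinate, with indices $i$ and $j$. The angle between the corresponding roots in rows $1$ and $4$ is $120^\circ$ if exactly one of $i,j$ is $0$. It is $135^\circ$ if $\{i,j\}$ is one of $\{0\}$, $\{1\}$, $\{2\}$, $\{1,4\}$, $\{2,3\}$, $\{3,4\}$, and $90^\circ$ otherwise. In each case, the relation for $[X_1(u),X_4(v)]$ is one of those in \ref{Xi}. If the relation holds for $(u,v)$ and $(u,w)$, then
\begin{align*}
[X_1(u),X_4(v+w)]&=[X_1(u),X_4(w)]\cdot[X_1(u),X_4(v)]^{X_4(w)}\\
&=X_2(wu+vu)\,X_3\big(uw+uv+[f(vu,w)]\big),
\end{align*}
so it holds for $(u,v+w)$ by (R1) and (R7). Applying $\sigma$ interchanges the roles of $u$ and $v$. Hence the relation holds in general.
\end{proof}

\begin{notation}\label{H}
Let $H$ be the stabilizer of $R$ and $R'$ in $\Aut(\Omega)$. By \cite[11.4--11.6 and (12.10)]{DSW}, the pointwise stabilizer $H_\Sigma$ of $\Sigma$ in $H$ consists of the automorphisms
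$$h(s_1,s_2,\chi)\colon\ \dot x_{a_1a_2a_3a_4}(t)\mapsto\dot x_{a_1a_2a_3a_4}\big(s_1^{a_1+a_4}s_2^{a_2+a_3}t^\chi\big)$$
with $s_1,s_2\in L^*$ and $\chi\in\Aut(L,\theta)$. Here $\sqrt2$ in an exponent stands for $\theta$, and $\psi(h(s_1,s_2,\chi))=\chi$.

Let $U_0$ be the centralizer of $\sigma$ in $U_{0100}U_{01'10}U_{011'0}U_{0010}$. It is a root group of $\Omega$ and is transitive on the chambers of the panel $R$ other than $c$. It contains
$$y(a)=\dot x_{0100}(a)\dot x_{0010}(a)\dot x_{01'10}(a^{\theta+1})\qquad\text{and}\qquad y'(a)=\dot x_{01'10}(a)\dot x_{011'0}(a)$$
for all $a\in L$. Let $w$ be the linear automorphism $\dot x_\alpha(t)\mapsto\dot x_{r(\alpha)}(t)$ of \cite[(12.9)]{DSW}, where $r$ is $-1$ on $\langle\eta_2,\eta_3\rangle$ and $1$ on its orthogonal complement. Then $H=\langle U_0,w,H_\Sigma\rangle$, the group $H$ is $2$-transitive on the panel $R$ of $\Omega$, and $H_c=U_0H_\Sigma$. By \ref{Z}(ii), we can define an action of $H$ on $V_L$ by $X_4(v)^h=X_4(v^h)$.
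\end{notation}

\begin{proposition}\label{Hsim}
The following hold:
\begin{enumerate}[\rm(i)]
\item Each $h\in H$ acts on $V_L$ as a $\psi(h)$-semilinear similarity. If $m_h$ is its multiplier, then $X_i(v)^h$ is $X_i(v^h)$ for $i=1,4$ and $X_i(m_hv^h)$ for $i=2,3$. Every element of $L^*$ is the multiplier of a linear element of $H$.
\item Every similarity from $V_L$ to itself is induced by exactly one element of $H$.
\item A subgroup of $H$ fixes a chamber of the panel $R$ of $\Omega$ if and only if it stabilizes a subspace $Lv$ with $v\ne0$ and $q(v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument for (i) follows the end of the proof of \cite[19.1]{DSW}. Since $h$ commutes with $\sigma$, it acts by one additive bijection $\zeta$ on $Z_1$ and $Z_4$ and by another one $\zeta'$ on $Z_2$ and $Z_3$. By \ref{splitcomm},
$$\zeta'(uv)=\zeta(u)\zeta(v)\qquad\text{and}\qquad\zeta'([f(u,v)])=[f(\zeta'(u),\zeta(v))].$$
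The second equation shows that $\zeta$ stabilizes $[L]$. Write $\zeta([t])=[mt^\chi]$, where $\chi$ is an additive bijection with $1^\chi=1$. Putting $v=[1]$ in the first equation gives $\zeta'=m\zeta$. Putting $v=[t]$ gives $\zeta(tu)=t^\chi\zeta(u)$, so $\chi$ is a field automorphism. It commutes with $\theta$ because $t[1]=[t^\theta]$. Putting $u=[1]$ gives $q(\zeta(v))=m^\theta q(v)^\chi$. The group $U_0$ and the element $w$ fix $[L]$ pointwise, and $h(s_1,s_2,\chi)$ maps $[t]$ to $[s_1^\theta s_2^{\theta+1}t^\chi]$. The remaining assertions in (i) follow.

Let $O=\{Lv\mid v\ne0,\ vv=0\}$. This is the Tits ovoid; compare \cite{Wil}. It is invariant under all similarities. If $vv=0$, then $q(v)=0$ by \eqref{I4}, and
$$v_0v_3+v_1^{\theta+1}+v_3^\theta v_2=0=v_0v_4+v_2^{\theta+1}+v_4^\theta v_1.$$
If $v_3=0$, these three equations give $v\in Le_4$. If $v_3=1$, they show that $v$ is determined by $v_1$ and $v_2$. The group $U_0$ fixes $e_4$ and the coordinate $v_3$. The element $y(a)$ adds $av_3$ to $v_1$, while $y'(a)$ fixes $v_1$ and adds $av_3$ to $v_2$. Finally, $w$ interchanges $e_3$ and $e_4$. Hence $H$ is $2$-transitive on $O$. The stabilizer of $Le_4$ contains the maximal subgroup $H_c$ and so equals it. Thus $O$ and the panel $R$ are isomorphic $H$-sets. If $v\ne0$ and $q(v)=0$, then $vv\cdot vv=0$ by \eqref{I2}, so $Lv\in O$ or $L(vv)\in O$. Thus (iii) holds.

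Now let $\zeta$ be a similarity. After composing it with elements of $H$, we may assume that it is linear and stabilizes $Le_3$ and $Le_4$. Since $e_4e_3=e_1$, it stabilizes $Le_1$. The element $h(s_1,s_2,1)$ multiplies $e_3$ by $s_1$ and $e_1$ by $s_1s_2$, so we may assume that $\zeta$ fixes $e_1$ and $e_3$. The relations $e_1e_1=e_3$, $e_4e_3=e_1$ and $e_3e_4=e_2$ show in turn that $\zeta$ has multiplier $1$, fixes $e_4$ and fixes $e_2$. So $\zeta$ is the identity. An element of $H$ that is trivial on $V_L$ centralizes $U_R$ by (i). It therefore fixes every panel of $\Omega$ opposite $R$ and is trivial. Thus (ii) holds.
\end{proof}

\begin{notation}\label{normal}
Let $G\le\Aut(L,\theta)$ and let $K$ be its fixed field. Then $K^\theta\subset K$ and $K\cap L^\theta=K^\theta$. Let $\mathcal D$ be as in \ref{C}. We call $\Gamma\in\mathcal D$ \emph{standard} if $\Gamma\subset H$ and $m_\gamma=1$ for all $\gamma\in\Gamma$. The second condition says that $\Gamma$ fixes $[1]$.
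\end{notation}

\begin{proposition}\label{down}
Every member of $\mathcal D$ is conjugate under $\ker\psi$ to a standard one. If $\Gamma$ is standard, then the following hold:
\begin{enumerate}[\rm(i)]
\item The set $V_L^\Gamma$ of fixed vectors is a polarity algebra over $(K,\theta)$, and $\Omega^\Gamma\cong M(V_L^\Gamma)$.
\item A reduced frame $(d,e)$ of $V_L^\Gamma$ is a reduced frame of $V_L$, and $\Gamma$ consists of the maps
$$a_1d+a_2e+a_3dd+a_4ed+[t]\mapsto a_1^\chi d+a_2^\chi e+a_3^\chi dd+a_4^\chi ed+[t^\chi]$$
for $\chi\in G$. In particular, $\Gamma$ is Galois.
\item The quadratic form $q_\Gamma$ of $V_L^\Gamma$ is a polar form split by $(L,\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma\in\mathcal D$. The root groups of $\Omega^\Gamma$ have class~$3$. Apply \ref{case23}, \ref{transfer} and \ref{case14} to $\Gamma\times\langle\sigma\rangle$. They show that $J=\{2,3\}$ and $[Y_2,Y_4]\ne1$. Since $\ker\psi$ is transitive on pairs of opposite panels of a given type, we may assume that $R$ and $R'$ are $\Gamma$-chambers.

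A non-trivial element of $[Y_2,Y_4]$ has the form $X_3([t])$ with $t\ne0$. By \ref{Hsim}(i), $m_\gamma^{\theta+1}t^{\psi(\gamma)}=t$ for all $\gamma\in\Gamma$. Raising this to the power $\theta-1$, we see that $\Gamma$ fixes $[t^{\theta-1}]$. Conjugation by a linear element of $H$ with multiplier $t^{1-\theta}$ makes $\Gamma$ standard.

If $\Gamma$ is standard, then $Y_i=X_i(V_L^\Gamma)$ for $1\le i\le4$. The set $V_L^\Gamma$ is a $K$-subspace closed under multiplication. It meets $[L]$ in $[K]$, and $q$ takes values in $K$ on it. The form $f$ does not vanish on it because $[Y_2,Y_4]\ne1$, and $q$ is anisotropic on it by \ref{Hsim}(iii). Now (i) follows from \ref{case23} and \ref{splitcomm}.

Assertion (ii) follows from $K\cap L^\theta=F$, from \ref{frame}(iii) and from \ref{Hsim}(i)--(ii). By \ref{frame}(iii), the forms of $V_L^\Gamma$ and $V_L$ are the forms $q_{\lambda,b}$ over $K$ and over $L$, for the same $b$ and the same $\lambda\in\Tr(K)$. The first is anisotropic and the second is isotropic. With \ref{forms}(i), this gives (iii).
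\end{proof}

\begin{proposition}\label{up}
Every polar form over $(K,\theta)$ that is split by $(L,\theta)$ is isometric to $q_\Gamma$ for some standard $\Gamma\in\mathcal D$.
\end{proposition}

\begin{proof}
Let the form be $q_{\lambda,b}$, where $\lambda=\mu+\mu^\theta$ and $\mu\in K$. By \ref{forms}(i), applied over $L$, we have $\lambda\in I_L(b)$. The pair $(e_1+be_2,\,e_2)$ is a frame of $V_L$ with label $(0,b)$. By \ref{chain}, $(\mu,b)\in\Lambda(V_L)$. By the last assertion of \ref{Hsim}(i), every rescaling of $V_L$ is linearly isomorphic to $V_L$. So $V_L$ has a reduced frame $(d,e)$ with label $(\mu,b)$.

Since $G$ fixes $\mu$ and $b$, the maps displayed in \ref{down}(ii) are automorphisms of $V_L$ by \ref{rigid}. By \ref{Hsim}, they form a subgroup $\Gamma$ of $H$ with $\psi(\Gamma)=G$. The fixed vectors form the $K$-span of $d,e,dd,ed$ and $[K]$, which is a polarity algebra with form $q_{\lambda,b}$.

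Suppose that $\Gamma$ stabilizes $Lv$, where $v\ne0$ and $q(v)=0$. Then $v\notin[L]$, so we may assume that one of its coefficients $a_i$ equals $1$. Then $v$ is fixed by $\Gamma$, although $q_{\lambda,b}$ is anisotropic over $K$. By \ref{Hsim}(iii), we conclude that $R$ is a $\Gamma$-chamber of $\Omega$. So is every $\Gamma$-stable panel opposite $R$. Since $\Gamma$ centralizes $X_2([1])X_3([1])$, there are at least two such panels. By \ref{desc}(i), $\Gamma$ is a descent group of $\Omega$. As $f$ does not vanish on $V_L^\Gamma$, it follows from \ref{case23} that $\Gamma\in\mathcal D$.
\end{proof}

\section{Proofs of the Main Results}\label{s9}

We begin with \ref{A}. Assertion (i) is contained in \ref{desc}(iv)--(v). Assertion (ii) holds by \ref{case23}, assertion (iii) by \ref{transfer} and \ref{case14}, and the last assertion by \ref{speiser} and \ref{case23}.

In \ref{A1}, (i) implies (ii) by \ref{oct}. Each of (ii) and (iii) implies (iv), by \ref{A}, \ref{quad} and the last sentence of \ref{classical}. Finally, (iv) implies (i) and (iii) by \cite[4.1]{DSW}.

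Next we prove \ref{B}. The form of a polarity algebra is a polar form by \ref{frame} and \ref{forms}(i). Conversely, let $q_{\lambda,b}$ be a polar form and let $L$ be the splitting field of the irreducible polynomial $x^2+x+\lambda$ over $K$. It is infinite because $K\ne F$. By \cite[8.3]{DSW}, $\theta$ extends to a Tits endomorphism of $L$ that commutes with the Galois group. Since $\lambda\in I_L(b)$, \ref{up} provides a polarity algebra with form $q_{\lambda,b}$. The rest of (i) holds by \ref{unique} and \ref{sim}. The condition in (ii) is necessary by \cite[19.1]{DSW}. It is sufficient by (i), after transporting the first algebra to $K'$. Assertion (iii) holds by \ref{forms}(ii) and \ref{similar}.

In \ref{B1}, the two polarities give two polarity algebras over $(K,\theta)$, and both forms are similar to the form that defines $\Xi$. By \ref{unique} and \ref{sim}, some automorphism of $\Xi$ carries one polarity to the other.

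It remains to prove \ref{C}. If $L$ is finite, both sets are empty, so let $L$ be infinite. By \ref{down} and \ref{up}, we need only show that two standard groups $\Gamma_1,\Gamma_2\in\mathcal D$ are conjugate under $\ker\psi$ if and only if $q_{\Gamma_1}$ and $q_{\Gamma_2}$ are similar.

Suppose that $\Gamma_2=\Gamma_1^g$ with $g$ linear. The root groups of $\Omega^{\Gamma_2}$ generate a group of linear automorphisms that centralizes $\Gamma_2$ and is $2$-transitive on the $\Gamma_2$-chambers. We may therefore assume that $g\in H$. Then $g$ is a linear similarity mapping $V_L^{\Gamma_1}$ onto $V_L^{\Gamma_2}$. Its multiplier lies in $K$, because $[m_g]=[1]^g$ is fixed by $\Gamma_2$. So the two forms are similar.

Conversely, suppose that they are similar. By \ref{unique}, there is a $K$-linear similarity from $V_L^{\Gamma_1}$ to $V_L^{\Gamma_2}$, say with multiplier $m\in K^*$. Conjugate $\Gamma_1$ by a linear element of $H$ with multiplier $m$. It remains standard, and the two algebras are now isomorphic over $K$. They therefore have reduced frames with the same label. By \ref{rigid} and \ref{Hsim}(ii), a linear element $g\in H$ with multiplier $1$ maps the first frame to the second. By \ref{down}(ii), $\Gamma_1^g=\Gamma_2$. This completes the proof of \ref{C}.

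\section{Three Examples}

The first two examples show that the alternatives and the finiteness assumption in \ref{A} are needed. The third illustrates \ref{B}.

\begin{example}\label{ex1}
Let $L$ be infinite. The group $\langle U_0,w\rangle$ of \ref{H} is transitive on the panel $R$, stabilizes $R'$ and centralizes $X_2([1])X_3([1])$. By \ref{desc}(i), it is a descent group of $\Omega$ with $J=\{2,3\}$. It is not Galois, so by \ref{A} and \ref{C} its fixed point building is of Suzuki type.

Similarly, the elements $\dot x_{\varepsilon\eta_1}(t)\dot x_{\varepsilon\eta_4}(t)$ with $\varepsilon=\pm1$ and $t\in L$ generate a group that stabilizes two opposite panels of $\Omega$ of type $\{1,4\}$. It acts on each as $\mathrm{SL}_2(L)$ acts on the projective line, and it centralizes $u=\dot x_{122'1'}(1)\dot x_{1'2'21}(1)$. It is therefore a descent group with $J=\{1,4\}$, and its fixed point building is classical.
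\end{example}

\begin{example}\label{ex2}
Let $L$ be the union of the finite fields of order $2^{5^k}$, with its unique Tits endomorphism. Let $\varphi=h(1,1,\chi)$, where $\chi$ is the Frobenius automorphism. Let $g$ be an element of order $3$ in the subgroup $\mathrm{SL}_2(2)$ of the second group in \ref{ex1}. Then $g$ commutes with $\varphi$, and $\Gamma=\langle g\varphi\rangle$ is Galois and has finite orbits on chambers.

Every chamber is fixed by $\varphi^{5^k}$ for large $k$, so a chamber fixed by $\Gamma$ is fixed by $g$. Since $x^2+x+1$ is irreducible over $L$, the element $g$ has no fixed point on the projective line. As $\Gamma$ centralizes $u$, it is a descent group of $\Omega$ with $J=\{1,4\}$. Thus the word ``finite'' in \ref{A} cannot be replaced by ``with finite orbits.'' For the same reason, we have quoted \cite[3.10]{DSW} in \ref{finite} only for finite groups.
\end{example}

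\begin{example}
Suppose that $[K:F]=2$, and fix $b\in K\setminus F$. By \ref{moves}(i) and (iv), every polar form is similar to $q_{\lambda,b}$ for some $\lambda\in\Tr(K)$. By \ref{B}(iii), the similarity classes of polar forms correspond bijectively to the non-zero elements of the group
$$\Tr(K)\big/\big(\Tr(K)\cap I_K(b)\big).$$

For instance, let $(k,\theta)$ be an octagonal set with $k$ perfect, and let $K$ be the field of Hahn series in $t$ over $k$ with exponents in $A=\mathbb Z[\sqrt2]$. Extend $\theta$ by multiplying exponents by $\sqrt2$, and take $b=t$. Then $tF+t^\theta K^2$ is the set of series supported outside $2A$. Series with positive support lie in $I_K(t)$ by Hensel's lemma. For a series $x$ with negative support, let $C(x)$ be the square root of the part of $x$ supported on $2A$. The supports of the $C^j(x)$ tend to $0$ from below, so $z=\sum_{j\ge1}C^j(x)$ is a Hahn series. Since $z=C(x+z)$, the series $x+z+z^2$ is supported outside $2A$, and $x\in I_K(t)$.

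Taking constant terms therefore identifies $K/I_K(t)$ with $k/\{a^2+a\mid a\in k\}$, and it maps $\Tr(K)$ onto $\Tr(k)$. By \cite[8.3]{DSW} and \ref{B}(i), the polarity algebras over $(K,\theta)$ correspond, up to $K$-linear similarity, to the quadratic extensions of $k$ to which $\theta$ extends as a Tits endomorphism.
\end{example}

\end{document}
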